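\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Hypothesis}

\numberwithin{equation}{section}

\begin{document}

\title[Quasi-classical ground states by linearization]{Quasi-classical ground states.
A short proof by linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Klein--Gordon--Schr\"odinger energy of a quantum particle in an external
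potential, linearly coupled to a scalar field without infrared or ultraviolet cutoff.
Breteaux, Faupin and Payet proved that this energy has a minimizer, which is unique up to a
phase at small coupling. We give short proofs of both theorems under the original
hypotheses, with explicit constants for the existence theorem. Freezing the field turns the
energy, minus its infimum, into a non-negative quadratic form. Existence follows by
evaluating this form on the weak limit of a minimizing sequence and on the remainder, and
uniqueness by evaluating it on a second minimizer. No localization formula,
concentration-compactness lemma or convolution inequality in Lorentz spaces is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a non-relativistic particle which moves in an external potential $V$ and
interacts linearly with a scalar Bose field, as in the Nelson and polaron models. When the
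particle is in a state $u$ and the field is in the coherent state with parameter $f$, the
expectation of the Pauli-Fierz Hamiltonian is the \emph{Klein--Gordon--Schr\"odinger energy}
$\E(u,f)$, recalled in \eqref{eq:E} below. Its infimum describes the ground state energy in
the quasi-classical regime, see \cite{CFO}.

Breteaux, Faupin and Payet \cite{BFP} proved that $\E$ has a minimizer for a large class of
potentials and couplings, including couplings with a critical ultraviolet behavior. After
eliminating the field, they bound the resulting quartic term by the H\"older and Young
inequalities in Lorentz spaces. They then cut a minimizing sequence into an inner and an
outer part with the IMS formula, estimate the interaction between the two parts and the cost
of normalizing each of them, deduce tightness, and conclude by lower semicontinuity. For
uniqueness, they project the Euler--Lagrange equation and compare resolvents. Earlier results
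on functionals of this type include \cite{Lieb77,Lions,Lewin}, and \cite{AFO} for a confining
potential and a regular coupling. More recently, Pistillo \cite{Pistillo} treated critical
interactions with $V=0$, by combining Lorentz space estimates with concentration-compactness.

Our purpose is to give simpler proofs of the existence and uniqueness theorems of \cite{BFP}.
They rest on the fact that, for fixed $f$, the quantity $\E(u,f)-\inf\E$ is the restriction
to the unit sphere of a \emph{non-negative quadratic form} in $u$. Such a form splits
asymptotically along a weakly convergent sequence, so the quartic term never has to be split.
The critical part of the coupling is controlled by a one-line layer cake estimate.

The ingredients have well-known origins. The linearization is used for multi-polaron systems
by Frank, Lieb, Seiringer and Thomas \cite{FLST}. The work closest to ours in method is that
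of Anapolitanos and Griesemer, who linearize along a minimizing sequence
\cite[Lemma~2.4]{AG} and then obtain a minimizer through concentration-compactness and IMS
localization. Writing a minimizing sequence as its weak limit plus a remainder is the idea of
Lieb \cite{Lieb83} and Brezis and Lieb \cite{BL}. Binding inequalities as a criterion for
compactness go back, for non-linear problems, to Lions \cite{Lions}; see \cite{Lewin} for
concave non-linearities. Our contribution is to apply the linearized form directly to the
weak limit and to the remainder, which makes localization unnecessary, and to observe that
the same form yields uniqueness.

\medskip

\noindent\emph{Notations.}
All functions are defined on $\R^3$. We write $\|\cdot\|_p$ for the norm of $L^p$,
$\langle\cdot,\cdot\rangle$ for the scalar product of $L^2$, antilinear in the first
argument, and $\|u\|_{H^1}^2=\|u\|_2^2+\|\nabla u\|_2^2$. With $\lambda$ the Lebesgue
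measure, the space $L^{3,\infty}$ is defined by the finiteness of
\[
\|F\|_{3,\infty}:=\sup_{t>0}\,t\,\lambda(\{|F|>t\})^{1/3}.
\]
The Fourier transform is $\hat\rho(k)=\int e^{-ik\cdot x}\rho(x)\diff x$, so that
$\|\hat\rho\|_\infty\le\|\rho\|_1$ and $\|\hat\rho\|_2^2=(2\pi)^3\|\rho\|_2^2$.

We use two standard facts about $H^1(\R^3)$, see \cite[Theorems 8.3 and 8.6]{LL}. The first
is Sobolev's inequality $S\|u\|_6^2\le\|\nabla u\|_2^2$, with $S=3(\pi/2)^{4/3}$. The second
is Rellich's theorem: a sequence which tends weakly to $0$ in $H^1$ tends to $0$ in $L^2(B)$
for every ball $B$. We set
\[
K:=6\pi^2/S\approx10.8 .
\]

\subsection{Model and assumptions}

The three hypotheses below are those of \cite{BFP}.

\subsubsection{The electronic Hamiltonian}

Let $V:\R^3\to\R$ have positive and negative parts $V_\pm$. The operator $H_V=-\Delta+V$ is
defined through the form
\[
h_V(\phi,\psi):=\int\big(\nabla\bar\phi\cdot\nabla\psi+V\bar\phi\psi\big),
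\qquad h_V(\psi):=h_V(\psi,\psi),
\]
on the Hilbert space
\[
\Q_V:=\{u\in H^1\mid V_+^{1/2}u\in L^2\},\qquad
\|u\|_{\Q_V}^2:=\|u\|_{H^1}^2+\|V_+^{1/2}u\|_2^2 .
\]
We put $\U:=\{u\in\Q_V\mid\|u\|_2=1\}$ and $\mu_V:=\inf\sigma(H_V)=\inf_{\U}h_V$. The same
notations apply to other potentials.

\begin{assumption}[Conditions on $V$]\label{hyp:V}
For some $0\le a<1$ and $b\in\R$, the form inequality $V_-\le-a\Delta+b$ holds on $H^1$.
Furthermore $V=V_1+V_2$, where
\begin{enumerate}[label=(\roman*)]
\item $V_1\in L^1_{\mathrm{loc}}$ and $V_1\ge0$,
\item $V_2\in L^{3/2}_{\mathrm{loc}}$ and $V_2(x)\to0$ as $|x|\to\infty$,
\item $\mu_V<\mu_{V_1}$.
\end{enumerate}
\end{assumption}

The next hypothesis is needed only for uniqueness.

\begin{assumption}[Ground state of $H_V$]\label{hyp:GS}
The number $\mu_V$ is an isolated and simple eigenvalue of $H_V$, with a normalized positive
eigenfunction $u_V$.
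\end{assumption}

\subsubsection{Klein--Gordon--Schr\"odinger energy}

The field is described by a measurable dispersion relation $\omega\ge0$, a real measurable
coupling function $v$ and a coupling constant $g\in\R$.

\begin{assumption}[Condition on $v$]\label{hyp:W}
The function $W:=g^2\omega^{-1}v^2$ is of the form $W=W_1+W_2$, with $W_1\in L^1$ and
$W_2\in L^{3,\infty}$.
\end{assumption}

In particular $gv=0$ almost everywhere on $\{\omega=0\}$. This set does not contribute to
the energy and is omitted from all integrals over $k$. Let
$\ZZ_\omega:=\{f\mid\omega^{1/2}f\in L^2\}$. For $(u,f)\in\U\times\ZZ_\omega$, the energy is
\begin{equation}\label{eq:E}
\E(u,f):=h_V(u)+\int\omega|f|^2\diff k
+2g\Real\int v(k)f(k)\Big(\int e^{ik\cdot x}|u(x)|^2\diff x\Big)\diff k .
\end{equation}
The last integral converges absolutely in $k$, by Lemma \ref{lm:T} below. Given a
decomposition of $W$ as in Hypothesis \ref{hyp:W}, we abbreviate
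\[
\kappa:=K\|W_2\|_{3,\infty}.
\]

\subsection{Main results}

\subsubsection{Existence of a ground state}

\begin{theorem}[Existence of a ground state]\label{thm:existence}
Assume Hypotheses \ref{hyp:V} and \ref{hyp:W}. If the decompositions of $V$ and $W$ can be
chosen so that
\begin{equation}\label{eq:cond}
\kappa<1-a\qquad\text{and}\qquad\|W_1\|_1+\kappa\,\mu_{V_1}<\mu_{V_1}-\mu_V,
\end{equation}
then $\E$ has a minimizer over $\U\times\ZZ_\omega$. In particular, a minimizer exists if
\begin{equation}\label{eq:condBFP}
\|W_1\|_1+C_V\|W_2\|_{3,\infty}\le\delta(\mu_{V_1}-\mu_V)
\qquad\text{and}\qquad C\|W_2\|_{3,\infty}\le\tfrac12(1-a),
\end{equation}
where $C=K$, $\delta=\frac13$ and $C_V=K(1+|\mu_V|)$.
\end{theorem}

The second statement is \cite[Theorem 1.2]{BFP}, with explicit values for the constants.
As required there, $C$ and $\delta$ are universal, and $C_V$ depends neither on $W$ nor on
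the decomposition of $V$.

\subsubsection{Uniqueness of the ground state at small coupling}

Let $\|W\|_{L^1+L^{3,\infty}}$ be the infimum of $\|W_1\|_1+\|W_2\|_{3,\infty}$ over all
decompositions of $W$. The following is \cite[Theorem 1.5]{BFP}.

\begin{theorem}[Uniqueness of the ground state]\label{thm:uniqueness}
Assume Hypotheses \ref{hyp:V}, \ref{hyp:GS} and \ref{hyp:W}. There is $\varepsilon_V>0$,
depending only on $V$, with the following property. If
$\|W\|_{L^1+L^{3,\infty}}\le\varepsilon_V$, then $\E$ has exactly one minimizer
$(u_{\mathrm{gs}},f_{\mathrm{gs}})\in\U\times\ZZ_\omega$ with
$\langle u_{\mathrm{gs}},u_V\rangle>0$.
\end{theorem}

The complementary propositions of \cite{BFP} on the infrared problem, the small coupling
expansions and the ultraviolet limit are not discussed here.

\subsection{Organisation of the paper}

Section \ref{sec:prelim} contains two elementary lemmas, one on the potential and one on the
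interaction. In Section \ref{sec:proofs} we introduce the linearized form and prove both
theorems. No result of \cite{BFP} is used.

\section{Preliminaries}\label{sec:prelim}

From now on, Hypotheses \ref{hyp:V} and \ref{hyp:W} are in force.

\subsection{Estimates on the electronic part}

Since $V_2\in L^{3/2}+L^\infty$, the H\"older and Sobolev inequalities bound
$\int|V_2||u|^2$ by a multiple of $\|u\|_{H^1}^2$. Moreover $V_1\ge0$ implies
$V_-\le|V_2|$ and $|V_+-V_1|\le|V_2|$. Hence $h_V$ is a continuous form on $\Q_V$, and
$\Q_{V_1}=\Q_V$. The bound on $V_-$ in Hypothesis \ref{hyp:V} gives
\begin{equation}\label{eq:hV}
h_V(u)\ge(1-a)\|\nabla u\|_2^2+\|V_+^{1/2}u\|_2^2-b\|u\|_2^2,\qquad u\in\Q_V .
\end{equation}

The following lemma is classical, compare \cite[Theorem 11.4]{LL}.

\begin{lemma}\label{lm:weak}
Let $r_j\to0$ weakly in $H^1$ and let $u\in L^2$. Then $\|ur_j\|_1\to0$ and
$\int|V_2||r_j|^2\to0$.
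\end{lemma}

\begin{proof}
The sequence $|r_j|$ is bounded in $L^2$, and $|r_j|^2$ is bounded in $L^3$. By Rellich's
theorem, both tend to $0$ when tested against bounded functions with compact support. Thus
they tend weakly to $0$ in $L^2$ and $L^3$, respectively. This gives $\|ur_j\|_1\to0$ and
$\int_{|x|\le R}|V_2||r_j|^2\to0$ for every $R$. The integral over $|x|>R$ is small for
large $R$, uniformly in $j$, because $V_2$ vanishes at infinity.
\end{proof}

\subsection{A functional inequality for the interaction}

For $\rho\in L^1\cap L^2$ we set
\[
T\rho:=g\,\omega^{-1/2}v\,\hat\rho,\qquad\text{so that}\qquad
\|T\rho\|_2^2=\int W|\hat\rho|^2 .
\]

\begin{lemma}\label{lm:T}
For all $\rho\in L^1\cap L^2$,
\begin{equation}\label{eq:T1}
\|T\rho\|_2^2\le\|W_1\|_1\|\rho\|_1^2
+6\pi^2\|W_2\|_{3,\infty}\|\rho\|_1^{2/3}\|\rho\|_2^{4/3}.
\end{equation}
In particular, if $|\rho|\le|\phi\psi|$ with $\phi,\psi\in H^1$, then
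\begin{equation}\label{eq:T2}
\|T\rho\|_2^2\le\|W_1\|_1\|\phi\|_2^2\|\psi\|_2^2
+\kappa\,\|\phi\|_2\|\nabla\phi\|_2\,\|\psi\|_2\|\nabla\psi\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $A=\|W_2\|_{3,\infty}$, $m=\|\rho\|_1^2$ and $n=(2\pi)^3\|\rho\|_2^2$. Then
$|\hat\rho|^2\le m$ and $\int|\hat\rho|^2=n$. Hence
$\int|W_1||\hat\rho|^2\le m\|W_1\|_1$ and, by the layer cake formula,
\[
\int|W_2||\hat\rho|^2=\int_0^\infty\!\!\int_{\{|W_2|>t\}}|\hat\rho|^2\diff k\diff t
\le\int_0^\infty\min\big(mA^3t^{-3},\,n\big)\diff t=\tfrac32A\,m^{1/3}n^{2/3}.
\]
This proves \eqref{eq:T1}. To obtain \eqref{eq:T2}, insert
$\|\rho\|_1\le\|\phi\|_2\|\psi\|_2$ and $\|\rho\|_2\le\|\phi\|_4\|\psi\|_4$, and use
\[
\|\phi\|_4^{4/3}\le\|\phi\|_2^{1/3}\|\phi\|_6\le S^{-1/2}\|\phi\|_2^{1/3}\|\nabla\phi\|_2,
\]
together with the same bound for $\psi$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

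\subsection{The Hartree energy functional and its linearization}

For $u\in\U$, let
\[
J_V(u):=h_V(u)-\|T|u|^2\|_2^2,\qquad E_V:=\inf_{\U}J_V ,
\]
and define $J_{V_1}$ and $E_{V_1}$ in the same way. The last term of \eqref{eq:E} equals
$2\Real\langle T|u|^2,\omega^{1/2}f\rangle$. Completing the square, we get
\[
\E(u,f)=J_V(u)+\big\|\omega^{1/2}f+T|u|^2\big\|_2^2 .
\]
So the minimizers of $\E$ are exactly the pairs $(u,f_u)$, where $u$ minimizes $J_V$ and
$f_u:=-\omega^{-1/2}T|u|^2\in\ZZ_\omega$. It therefore suffices to study $J_V$.

Assume that $\kappa<1-a$. For $u\in\U$, \eqref{eq:T2} reads
$\|T|u|^2\|_2^2\le\|W_1\|_1+\kappa\|\nabla u\|_2^2$. With \eqref{eq:hV}, this yields
\begin{equation}\label{eq:coercive}
J_V(u)\ge(1-a-\kappa)\|\nabla u\|_2^2+\|V_+^{1/2}u\|_2^2-b-\|W_1\|_1 .
\end{equation}
Thus $E_V$ is finite, and minimizing sequences are bounded in $\Q_V$. Since $J_V\le h_V$ and
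$\|\nabla u\|_2^2\le h_{V_1}(u)$, we also have
\begin{equation}\label{eq:levels}
E_V\le\mu_V,\qquad E_{V_1}\ge(1-\kappa)\mu_{V_1}-\|W_1\|_1 .
\end{equation}

We now freeze the field at $f_u$. For $u\in\U$, define a symmetric real-bilinear form on
$\Q_V$ by
\begin{equation}\label{eq:q}
q_u(\phi,\psi):=\Real h_V(\phi,\psi)
-2\Real\big\langle T|u|^2,T\Real(\bar\phi\psi)\big\rangle
+\big(\|T|u|^2\|_2^2-E_V\big)\Real\langle\phi,\psi\rangle,
\end{equation}
and write $q_u(\psi):=q_u(\psi,\psi)$. For normalized $\psi$, this is $\E(\psi,f_u)-E_V$,
that is,
\begin{equation}\label{eq:key}
q_u(\psi)=J_V(\psi)-E_V+\big\|T(|\psi|^2-|u|^2)\big\|_2^2,\qquad\psi\in\U .
\end{equation}
On $\U$ we have both $J_V\ge E_V$ and $J_V(\psi)\ge E_{V_1}+\int V_2|\psi|^2$. By
homogeneity, \eqref{eq:key} therefore implies that, for \emph{all} $\psi\in\Q_V$,
\begin{equation}\label{eq:positive}
q_u(\psi)\ge0\qquad\text{and}\qquad
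q_u(\psi)\ge(E_{V_1}-E_V)\|\psi\|_2^2+\int V_2|\psi|^2 .
\end{equation}

\subsection{Existence of a minimizer}

\begin{proposition}\label{prop:existence}
If $\kappa<1-a$ and $E_V<E_{V_1}$, then $J_V$ has a minimizer in $\U$.
\end{proposition}

\begin{proof}
Let $(u_j)\subset\U$ be a minimizing sequence. By \eqref{eq:coercive} we may assume that
$u_j=u+r_j$, with $u\in\Q_V$ and $r_j\to0$ weakly in $\Q_V$. Put $q_j:=q_{u_j}$. By
\eqref{eq:key},
\begin{equation}\label{eq:split}
q_j(u)+2q_j(u,r_j)+q_j(r_j)=q_j(u_j)=J_V(u_j)-E_V\longrightarrow0 .
\end{equation}

We check from \eqref{eq:q} that $q_j(u,r_j)\to0$. The vectors $T|u_j|^2$ are bounded in
$L^2$ by \eqref{eq:T2}. Weak convergence gives $h_V(u,r_j)\to0$ and
$\langle u,r_j\rangle\to0$. Finally, $\Real(\bar ur_j)$ tends to $0$ in $L^1$ by Lemma
\ref{lm:weak}, and it is bounded in $L^2$ because $H^1\subset L^4$. Hence
$T\Real(\bar ur_j)\to0$ in $L^2$ by \eqref{eq:T1}.

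The two remaining terms on the left of \eqref{eq:split} are non-negative, so
\[
q_j(r_j)\longrightarrow0\qquad\text{and}\qquad q_j(u)\longrightarrow0 .
\]
The first limit, together with \eqref{eq:positive} and Lemma \ref{lm:weak}, gives
\[
(E_{V_1}-E_V)\|r_j\|_2^2\le q_j(r_j)-\int V_2|r_j|^2\longrightarrow0 .
\]
Thus $r_j\to0$ in $L^2$, and $u\in\U$. The second limit and \eqref{eq:key} now give
$J_V(u)-E_V\le q_j(u)\to0$. So $u$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
By \eqref{eq:levels} and \eqref{eq:cond},
\[
E_V\le\mu_V<(1-\kappa)\mu_{V_1}-\|W_1\|_1\le E_{V_1}.
\]
Proposition \ref{prop:existence} provides a minimizer $u$ of $J_V$, and $(u,f_u)$ minimizes
$\E$. If \eqref{eq:condBFP} holds, then $\kappa\le\frac12(1-a)\le\frac12$ and
\[
\|W_1\|_1+\kappa\mu_{V_1}=\big(\|W_1\|_1+\kappa\mu_V\big)+\kappa(\mu_{V_1}-\mu_V)
\le\big(\tfrac13+\tfrac12\big)(\mu_{V_1}-\mu_V).
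\]
Since $\mu_{V_1}-\mu_V>0$, condition \eqref{eq:cond} is satisfied.
\end{proof}

\subsection{Uniqueness of the minimizer}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Fix $a$, $b$ and a decomposition of $V$ as in Hypothesis \ref{hyp:V}. Put
$\varepsilon:=2K\varepsilon_V$ and decompose $W$ so that $\|W_1\|_1+\kappa\le\varepsilon$.
Then \eqref{eq:T2} gives
\begin{equation}\label{eq:T3}
\|T\rho\|_2^2\le\varepsilon\|\phi\|_{H^1}^2\|\psi\|_{H^1}^2
\qquad\text{whenever }|\rho|\le|\phi\psi| .
\end{equation}
We first require $\varepsilon\le\frac12(1-a)$ and
$\varepsilon(1+\mu_{V_1})<\mu_{V_1}-\mu_V$. Then \eqref{eq:cond} holds, so $J_V$ has a
minimizer. By \eqref{eq:coercive} and $E_V\le\mu_V$, every minimizer has $H^1$ norm at most
some $M$ depending only on $V$.

\medskip

\noindent\textbf{Step 1}: For every minimizer $u$, the form $q_u$ is coercive on the
orthogonal complement of $u_V$.

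Let $\psi\in\Q_V$ be orthogonal to $u_V$ in $L^2$. By Hypothesis \ref{hyp:GS}, the quantity
$h_V(\psi)-\mu_V\|\psi\|_2^2$ dominates a positive multiple of $\|\psi\|_2^2$. By
\eqref{eq:hV}, it then also dominates a positive multiple of $\|\nabla\psi\|_2^2$. So it is
at least $2\gamma\|\psi\|_{H^1}^2$, with $\gamma>0$ depending only on $V$. Our second
requirement on $\varepsilon$ is
\begin{equation}\label{eq:eps}
4\varepsilon M^2(1+M)^2<\gamma .
\end{equation}
From \eqref{eq:q}, $E_V\le\mu_V$ and \eqref{eq:T3}, we obtain
\begin{equation}\label{eq:gap}
q_u(\psi)\ge(2\gamma-2\varepsilon M^2)\|\psi\|_{H^1}^2\ge\gamma\|\psi\|_{H^1}^2 .
\end{equation}
Since $q_u(u)=0$ by \eqref{eq:key}, $u$ is not orthogonal to $u_V$. Multiplying $u$ by a
phase, we get a minimizer with $\langle u,u_V\rangle>0$.

\medskip

\noindent\textbf{Step 2}: Two minimizers $u$ and $\tilde u$ with $\langle u,u_V\rangle>0$
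and $\langle\tilde u,u_V\rangle>0$ coincide.

Choose $c>0$ such that $\psi:=\tilde u-cu$ is orthogonal to $u_V$. We have
$|1-c|=\big|\|\tilde u\|_2-\|cu\|_2\big|\le\|\psi\|_2$, and therefore
\[
\|\tilde u-u\|_{H^1}\le(1+M)\|\psi\|_{H^1}.
\]
As $q_u\ge0$ and $q_u(u)=0$, the Cauchy--Schwarz inequality gives $q_u(u,\cdot)=0$, so that
$q_u(\psi)=q_u(\tilde u)$. We now apply \eqref{eq:gap}, then \eqref{eq:key}, and then
\eqref{eq:T3} with $\big||\tilde u|^2-|u|^2\big|\le|\tilde u+u|\,|\tilde u-u|$:
\[
\gamma\|\psi\|_{H^1}^2\le q_u(\tilde u)=\big\|T(|\tilde u|^2-|u|^2)\big\|_2^2
\le4\varepsilon M^2(1+M)^2\|\psi\|_{H^1}^2 .
\]
By \eqref{eq:eps} this forces $\psi=0$, hence $\tilde u=u$. The field component $f_u$ of a
minimizer of $\E$ is determined by $u$, so the proof is complete.
\end{proof}

\end{document}
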